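# A short proof that globally F-regular varieties are log Fano

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwede and Smith proved that the boundary of a globally $F$-regular pair can be enlarged so that the pair stays globally $F$-regular and its log canonical divisor becomes anti-ample. We give a short proof of their theorem in its full generality. The new boundary is given by the formula $(D-C)/(p^e+1)$, where $D$ is the divisor of a single Frobenius splitting and $C\in|2K_X+H|$ with $H$ ample. The only non-elementary input is duality for the Frobenius morphism.

## 1. Introduction

### Setting

Let $R$ be an $F$-finite noetherian local ring of characteristic $p>0$ with a dualizing complex, for example a perfect field. Let $X$ be a normal scheme, quasi-projective over $R$. As in [SS], we take $X$ irreducible. A *divisor* is a Weil divisor with integer coefficients, and $K_X$ is a canonical divisor. The letters $q$ and $r$ denote powers of $p$ greater than $1$.

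Call an effective divisor $D$ **$q$-split**, where $q=p^e$, if the natural map $\mathcal O_X\to F^e_*\mathcal O_X(D)$ splits as a map of $\mathcal O_X$-modules. For an effective $\mathbb Q$-divisor $B$, the definitions of [SS, Definition 3.1] read as follows.

* $(X,B)$ is **globally $F$-regular** if, for every effective divisor $E$, the divisor $\lceil (q-1)B\rceil+E$ is $q$-split for some $q$.
* $(X,B)$ is **globally sharply $F$-split** if $\lceil (q-1)B\rceil$ is $q$-split for some $q$.

Neither $K_X$ nor $K_X+B$ is assumed $\mathbb Q$-Cartier.

**Theorem 1** (Schwede–Smith [SS, Theorem 4.3]). *Let $B$ be an effective $\mathbb Q$-divisor on $X$.*

*(i) If $(X,B)$ is globally $F$-regular, there is an effective $\mathbb Q$-divisor $\Delta$ such that $(X,B+\Delta)$ is globally $F$-regular and $-(K_X+B+\Delta)$ is $\mathbb Q$-Cartier and ample.*

*(ii) If $(X,B)$ is globally sharply $F$-split, there is an effective $\mathbb Q$-divisor $\Delta$ such that $(X,B+\Delta)$ is globally sharply $F$-split and $K_X+B+\Delta\sim_{\mathbb Q}0$.*

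*In both cases, the coefficients of $B+\Delta$ can be taken to have denominators prime to $p$.*

It follows that quasi-projective globally $F$-regular varieties are log Fano [SS, Theorem 1.1]. We prove this deduction too, in Section 4. The characteristic zero converse [SS, Theorem 5.1] is a separate result and is not treated here.

### Previous work

Frobenius splitting is due to Mehta and Ramanathan [MR], splitting along a divisor to Ramanan and Ramanathan [RR], and global $F$-regularity to Smith [Sm]. Hara and Watanabe [HW] showed that $F$-regular pairs with $\mathbb Q$-Cartier log canonical divisor are klt.

The simplest earlier proof of Theorem 1 that I know is the original one. The theorem is surveyed in [SZ], and later work, including [GT] and the 2026 papers [JLR] and [LP], quotes it from [SS]. The original proof of (i) has four parts.

1. It establishes a criterion for global $F$-regularity in terms of one test divisor, by clearing poles and iterating a splitting [SS, Theorem 3.9, Corollary 3.10].
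2. It perturbs $B$ to remove $p$ from the denominators [SS, Proposition 3.12].
3. It proves a lemma on convex combinations of $F$-split and $F$-regular boundaries [SS, Lemma 4.9].
4. It constructs two boundaries from two splittings, the second chosen to depend on the support of the first. It then combines them by three applications of that lemma.

### What is new

We replace these four parts by one formula:
$$B+\Delta=\frac{D-C}{q+1},\qquad C\sim 2K_X+H,\qquad D\sim(1-q)K_X.$$
Here $H$ is ample, $C$ is effective, and $D$ is $q$-split. The multiples of $K_X$ cancel in $(q+1)K_X+D-C$. This gives the $\mathbb Q$-Cartier property and ampleness together, with a denominator that is already prime to $p$. Since $B+\Delta\le D/q$, global $F$-regularity can be checked directly from the definition.

The formula also gives an effective statement that is not in [SS].

**Addendum to (i).** *Let $(X,B)$ be globally $F$-regular. Let $H$ be any ample Cartier divisor such that $2K_X+H$ is linearly equivalent to an effective divisor $C$. Let $q$ be any power of $p$ such that $\lceil(q-1)B\rceil+2\lceil B\rceil+C$ is $q$-split. Then $\Delta$ can be chosen so that $(q+1)(B+\Delta)$ is integral and*
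$$(q+1)(K_X+B+\Delta)\sim -H.$$

The new material is the proof of (i) and the Addendum. The three rules in Section 2 are standard (see [MR], [RR], [Sm], [BK]), and the original proof also uses all three. The proof of (ii) is essentially that of [SS], and Section 4 follows the method of [HW]. We prove all of these, so no result of [SS] or [HW] is assumed.

## 2. Three rules for split divisors

Let $L$ be the function field of $X$. We regard each $\mathcal O_X(A)$ as a subsheaf of the constant sheaf $L$, and we identify $\omega_X$ with $\mathcal O_X(K_X)$.

Call an additive map $\varphi:L\to L$ *$q^{-1}$-linear* if $\varphi(a^qb)=a\varphi(b)$ for all $a,b\in L$. By passing to the generic stalk, an $\mathcal O_X$-linear map $F^e_*\mathcal O_X(A)\to\mathcal O_X(A')$ is the same thing as a $q^{-1}$-linear map carrying $\mathcal O_X(A)$ into $\mathcal O_X(A')$. Thus an effective divisor $D$ is $q$-split exactly when some $q^{-1}$-linear $\varphi$ satisfies
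$$\varphi(1)=1,\qquad \varphi(\mathcal O_X(D))\subseteq\mathcal O_X.$$
We then call $\varphi$ a *splitting along $D$*.

For a $q^{-1}$-linear $\varphi$ and any divisors $A,A',G$, we have
$$\varphi(\mathcal O_X(A))\subseteq\mathcal O_X(A')\quad\Longrightarrow\quad\varphi(\mathcal O_X(A+qG))\subseteq\mathcal O_X(A'+G).\tag{1}$$
Indeed, membership in $\mathcal O_X(A'+G)$ is checked at points of codimension one. At such a point $G$ has a local equation $g$, and $\varphi(f)=g^{-1}\varphi(g^qf)$.

We use one outside result.

**Duality for Frobenius** [Ha, III §6, V §§2–3]. *On every normal integral separated scheme $Z$ of finite type over $R$, there is a trace map $T:F^e_*\omega_Z\to\omega_Z$ such that, for every coherent sheaf $M$, the map*
$$\operatorname{Hom}(M,\omega_Z)\to\operatorname{Hom}(F^e_*M,\omega_Z),\qquad u\mapsto T\circ F^e_*u,$$
*is bijective. These trace maps are compatible with restriction to open subsets.*

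This is duality for the finite morphism $F^e$, combined with the isomorphism $(F^e)^!\omega_Z^\bullet\cong\omega_Z^\bullet$. Such an isomorphism exists on $\operatorname{Spec}R$ because $R$ is local. We fix one there, and it induces one on every $Z$.

**Lemma 2.**

*(a) If $D$ is $q$-split, so is every divisor $D'$ with $0\le D'\le D$.*

*(b) If $D$ is $q$-split and $E$ is $r$-split, then $rD+E$ is $qr$-split.*

*(c) If $D_0$ is $q$-split, there is a $q$-split divisor $D\ge D_0$ with $D\sim(1-q)K_X$.*

*Proof.* (a) This holds because $\mathcal O_X(D')\subseteq\mathcal O_X(D)$.

(b) Let $\varphi$ and $\psi$ be splittings along $D$ and $E$. By (1), $\psi$ carries $\mathcal O_X(rD+E)$ into $\mathcal O_X(D)$. So $\varphi\circ\psi$ is a $(qr)^{-1}$-linear splitting along $rD+E$.

(c) Let $\varphi$ be a splitting along $D_0$. By (1), it carries $M=\mathcal O_X(D_0+qK_X)$ into $\omega_X$. Every homomorphism $M\to\omega_X$ is multiplication by a rational function. So duality gives $s\in L$ with $sM\subseteq\omega_X$ and $\varphi(f)=T(sf)$ for all $f\in L$. Since $\varphi(1)=1$, we have $s\ne0$. Put
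$$D=(1-q)K_X+\operatorname{div}(s).$$
The inclusion $sM\subseteq\omega_X$ says that $D\ge D_0$. Since $s\,\mathcal O_X(D+qK_X)=\omega_X$, the map $\varphi$ carries $\mathcal O_X(D+qK_X)$ into $\omega_X$. By (1) with $G=-K_X$, it is a splitting along $D$. ∎

## 3. Proof of Theorem 1 and the Addendum

**Part (i).** Choose an ample Cartier divisor $H$ and an effective divisor $C\sim 2K_X+H$. These exist because the coherent sheaf $\mathcal O_X(2K_X)$ becomes globally generated after twisting by a high power of an ample line bundle.

Since $(X,B)$ is globally $F$-regular, $\lceil(q-1)B\rceil+2\lceil B\rceil+C$ is $q$-split for some $q$. By Lemma 2(c), there is a $q$-split divisor $D$ with
$$D\sim(1-q)K_X,\qquad D\ge(q+1)B+C.$$
Define
$$\Theta=\frac{D-C}{q+1},\qquad \Delta=\Theta-B.$$
Then $\Delta\ge0$. The denominators of $\Theta$ divide $q+1$, so they are prime to $p$. Moreover,
$$(q+1)(K_X+\Theta)=(q+1)K_X+D-C\sim 2K_X-C\sim-H,$$
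so $-(K_X+\Theta)$ is $\mathbb Q$-Cartier and ample.

It remains to show that $(X,\Theta)$ is globally $F$-regular. Let $E$ be any effective divisor. By the global $F$-regularity of $(X,B)$ and Lemma 2(a), $E$ is $r$-split for some $r$. By Lemma 2(b), $rD+E$ is $qr$-split. Since $0\le\Theta\le D/q$ and $rD$ is integral,
$$\lceil(qr-1)\Theta\rceil+E\le rD+E.$$
By Lemma 2(a), the left side is $qr$-split. This proves (i) and the Addendum.

**Part (ii).** Choose $q$ such that $\lceil(q-1)B\rceil$ is $q$-split. By Lemma 2(c), there is a $q$-split divisor $D\ge(q-1)B$ with $D\sim(1-q)K_X$. Put $\Theta=D/(q-1)$ and $\Delta=\Theta-B\ge0$. Then $(q-1)\Theta=D$ is $q$-split, so $(X,\Theta)$ is globally sharply $F$-split. Also $(q-1)(K_X+\Theta)\sim0$, and the denominators of $\Theta$ divide $q-1$, so they are prime to $p$. ∎

**Remark (why $q+1$).** The boundary usually attached to a splitting is $D/(q-1)$. It is $F$-split, but it need not be $F$-regular. The last paragraph of the proof of (i) shows that, on a globally $F$-regular $X$, every effective $\mathbb Q$-divisor $\Theta\le D/q$ gives a globally $F$-regular pair. This is a global form of the familiar strict inequality $\nu_f(q)/q<\operatorname{fpt}(f)$ for $F$-pure thresholds [MTW].

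Increasing the denominator from $q-1$ to $q-1+m$ leaves an error $(q-1+m)K_X+D\sim mK_X$. This error does not depend on $q$. It can therefore be corrected by a divisor $C\sim mK_X+H$ chosen *before* the splitting. The choice $m=1$ gives the denominator $q$, and $m=2$ gives a denominator prime to $p$.

## 4. The log Fano and log Calabi–Yau consequences

The proof of Theorem 1 is complete. To pass to klt and log canonical singularities, Schwede and Smith cite [HW, Theorem 3.3]. For completeness we prove the case that is needed.

Let $\Theta\ge0$ be a $\mathbb Q$-divisor with $K_X+\Theta$ $\mathbb Q$-Cartier. For a proper birational morphism $\pi:Y\to X$ with $Y$ normal, write $K_Y+\Theta_Y=\pi^*(K_X+\Theta)$, where $\pi_*K_Y=K_X$. The pair $(X,\Theta)$ is *klt* if every coefficient of every such $\Theta_Y$ is less than $1$. It is *log canonical* if every such coefficient is at most $1$.

**Proposition 3** (Hara–Watanabe). *Suppose $K_X+\Theta$ is $\mathbb Q$-Cartier. If $(X,\Theta)$ is globally $F$-regular, it is klt. If it is globally sharply $F$-split, it is log canonical.*

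*Proof.* Fix $\pi:Y\to X$ as above and a prime divisor $P\subset Y$. In the $F$-split case, let $G=0$. In the $F$-regular case, let $G$ be an effective Cartier divisor containing $\pi(P)$, which exists because $X$ has an ample line bundle. In either case $D_0=\lceil(q-1)\Theta\rceil+G$ is $q$-split for some $q$. Take $\varphi$, $s$ and $D$ as in the proof of Lemma 2(c).

The canonical sheaves and trace maps of $X$ and $Y$ agree on the open set where $\pi$ is an isomorphism. This identifies $\omega_Y$ with a subsheaf $\mathcal O_Y(K_Y)$ of $L$, with $\pi_*K_Y=K_X$, and the same map $T:L\to L$ carries $\omega_Y$ into itself. Put
$$D_Y=(1-q)K_Y+\operatorname{div}_Y(s).$$
The last two sentences of the proof of Lemma 2(c), applied on $Y$, show that $\varphi(\mathcal O_Y(D_Y))\subseteq\mathcal O_Y$. This does not require $D_Y$ to be effective.

Let $t$ be a uniformizer at $P$. Then $\varphi(t^{-q})=t^{-1}$ is not regular at $P$, so $t^{-q}\notin\mathcal O_Y(D_Y)_P$. Hence $\operatorname{coeff}_PD_Y\le q-1$.

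The $\mathbb Q$-divisor
$$D-(q-1)\Theta-G=\operatorname{div}_X(s)-(q-1)(K_X+\Theta)-G$$
is effective and $\mathbb Q$-Cartier. So its pullback $D_Y-(q-1)\Theta_Y-\pi^*G$ is effective. Therefore
$$\operatorname{coeff}_P\Theta_Y\le1-\frac{\operatorname{coeff}_P\pi^*G}{q-1}.$$
The right side equals $1$ in the $F$-split case and is less than $1$ in the $F$-regular case. ∎

Combining Proposition 3 with Theorem 1 for $B=0$ gives the following.

**Corollary 4** ([SS, Theorem 1.1] and its $F$-split analogue). *Let $X$ be a normal quasi-projective variety over an $F$-finite field.*

*(i) If $X$ is globally $F$-regular, there is an effective $\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample.*

*(ii) If $X$ is $F$-split, there is an effective $\mathbb Q$-divisor $\Delta$ such that $(X,\Delta)$ is log canonical and $K_X+\Delta\sim_{\mathbb Q}0$.*

Quasi-projectivity is implicit in [SS, Theorem 1.1], since its conclusion provides an ample divisor on $X$.

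## References

[BK] M. Brion and S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Progress in Mathematics 231, Birkhäuser, 2005.

[GT] Y. Gongyo and S. Takagi, *Surfaces of globally F-regular and F-split type*, arXiv:1305.3056.

[Ha] R. Hartshorne, *Residues and Duality*, Lecture Notes in Mathematics 20, Springer, 1966.

[HW] N. Hara and K.-i. Watanabe, *F-regular and F-pure rings vs. log terminal and log canonical singularities*, J. Algebraic Geom. 11 (2002), 363–392.

[JLR] E. Jovinelly, B. Lehmann and E. Riedl, *Globally F-regular varieties are rationally chain connected*, arXiv:2611.25068.

[LP] Y. Liu and S. Pande, *On positivity of the limit F-signature*, arXiv:2605.16636.

[MR] V. B. Mehta and A. Ramanathan, *Frobenius splitting and cohomology vanishing for Schubert varieties*, Ann. of Math. 122 (1985), 27–40.

[MTW] M. Mustaţă, S. Takagi and K.-i. Watanabe, *F-thresholds and Bernstein–Sato polynomials*, European Congress of Mathematics, Eur. Math. Soc., 2005, 341–364.

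[RR] S. Ramanan and A. Ramanathan, *Projective normality of flag varieties and Schubert varieties*, Invent. Math. 79 (1985), 217–224.

[Sm] K. E. Smith, *Globally F-regular varieties: applications to vanishing theorems for quotients of Fano varieties*, Michigan Math. J. 48 (2000), 553–572.

[SS] K. Schwede and K. E. Smith, *Globally F-regular and log Fano varieties*, Adv. Math. 224 (2010), 863–894; arXiv:0905.0404.

[SZ] K. E. Smith and W. Zhang, *Frobenius splitting in commutative algebra*, arXiv:1409.1169.
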